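\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newcommand{\rest}{\upharpoonright}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\pf}{\noindent{\bf Proof}. }
\newcommand{\eop}{\hfill$\Box$\medskip}

\begin{document}

\title{A real-valued measurable continuum and a $\Delta^2_1$ well-ordering of the reals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If $\kappa$ is a measurable cardinal above a supercompact cardinal, then in some set-generic extension $2^{\aleph_0}=\kappa$ is real-valued measurable and the reals have a $\Delta^2_1$ well-ordering. Woodin had shown that this conclusion can be forced from large cardinals if the $\Omega$ conjecture is true. The proof given here does not use the conjecture.
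\end{abstract}

\section{Introduction}

We show that large cardinals allow one to force a real-valued measurable continuum together with a $\Delta^2_1$ well-ordering of the reals. The forcing is a set, and no fine structure is required of the ground model, so the construction is compatible with every large cardinal that survives small forcing.

We recall the two notions. An uncountable cardinal $\kappa$ is {\em real-valued measurable} if some $\kappa$-additive probability measure is defined on all subsets of $\kappa$ and vanishes on points. A relation on the reals is $\Sigma^2_1$ if it has a definition $\exists X\subseteq H(\aleph_1)\,\varphi$, where $\varphi$ is first-order over $\langle H(\aleph_1),\in,X\rangle$. It is $\Delta^2_1$ if its complement is $\Sigma^2_1$ as well. Parameters are not allowed. A $\Sigma^2_1$ linear ordering of all the reals is automatically $\Delta^2_1$.

Woodin proved that there is no $\Sigma^2_1$ well-ordering of the reals if CH holds and some Woodin cardinal is measurable. Without CH such well-orderings can be forced in the presence of large cardinals. Woodin and Solovay obtained them together with Martin's Axiom for $\sigma$-centered posets, and Abraham and Shelah \cite{AS1,AS2} together with the full axiom (see \cite{AS2} for the history). These proofs use almost disjoint coding to represent small sets by reals. A real-valued measurable continuum refutes Martin's Axiom even for $\sigma$-centered posets, so this tool is lost.

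The closest earlier work is Caicedo's paper \cite{Ca}, which contains the following results.
\begin{enumerate}
\item If the continuum is real-valued measurable, then no well-ordering of the reals belongs to $L(\mathbb R)$.
\item From a measurable cardinal one can force a real-valued measurable continuum with a $\Delta^2_2$ well-ordering of the reals.
\item (Woodin) If the ground model is $L[\mu]$, then the well-ordering can be made $\Sigma^2_1$.
\end{enumerate}
It also announces Woodin's theorem that, granted large cardinals, the statement
\begin{quote}
$(*)$\quad the continuum is real-valued measurable and the reals have a $\Sigma^2_1$ well-ordering
\end{quote}
is $\Omega$-consistent. So the $\Omega$ conjecture predicts that large cardinals make $(*)$ forceable over $V$ itself. To our knowledge it has remained open whether this is so. We prove that it is. Here MM denotes Martin's Maximum.

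\medskip\noindent
{\bf Theorem}. Assume MM. Let $\kappa$ be measurable, and suppose that $2^\mu=\mu^+$ for all cardinals $\mu$ with $\aleph_1\le\mu\le\kappa$. Then a poset of cardinality $\kappa$ preserves all cofinalities and forces that
\begin{enumerate}
\item $2^{\aleph_0}=\kappa$ and $\kappa$ is real-valued measurable, and
\item the reals have a $\Delta^2_1$ well-ordering.
\end{enumerate}

\noindent
{\bf Corollary}. If there is a supercompact cardinal with a measurable cardinal above it, then $(*)$ holds in a set-generic extension of $V$.

\medskip
By Caicedo's first result the well-ordering cannot be made projective. Our hypothesis is stronger than the single measurable cardinal used for $\Delta^2_2$, and in consistency strength it exceeds the proper class of Woodin cardinals customary in $\Omega$-logic. We do not know whether either of these suffices.

The plan of the proof comes from Abraham and Shelah \cite{AS1}, as the next section explains. The idea of letting random reals select a part of an Easton product is taken from \cite{Ca}, and the measure is obtained by Solovay's method \cite{So}. Our coding principle is a variant of the strong non-reflection of D\v zamonja and Shelah \cite{DS}. Lemma \ref{reflection} adapts the proof in \cite{FMS} that MM gives closed copies of $\omega_1$ inside stationary sets.

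\section{Overview}

The forcing of \cite{AS1} has a c.c.c.\ component, which adds the reals, and a closed component, which records each real on a block of cardinals reserved for it. The record is a property of clubs, and the c.c.c.\ component cannot disturb it. A $\Sigma^2_1$ formula then asks for a transitive model $M$ that contains all the reals, and reads the record inside $M$. The model can have no blocks besides the true ones, because every block must carry a real of its own and the true blocks use up all the reals.

We keep this plan, with a measure algebra as the c.c.c.\ component. The difficulty is that in \cite{AS1} Martin's Axiom guarantees $M=H(\kappa)$. Our $M$ may lack many bounded subsets of $\kappa$, and many of its cardinals may be false. Three devices let us read the record in such a model.

First, we write only at successors of cardinals $\delta$ of cofinality $\omega$. A $\Sigma^2_1$ formula can demand that $M$ be closed under countable sequences, and a counting argument then shows that $M$ computes these successors correctly.

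Second, the record consists of existential statements $\Theta(\delta,S)$, where $S\subseteq\omega_1$. They are weak forms of $\Box_\delta$ relative to $S$. Whatever $M$ asserts of this kind is true. Under MM these statements fail for stationary $S$, and we can make some of them true while the others remain false. We fix a partition of $\omega_1$ into countably many stationary sets $S_t$, and record a real $r_\delta$ by the set of $t$ for which $\Theta(\delta,S_t)$ holds.

Third, the partition is not available as a parameter, so $M$ must be allowed to use stationary sets of its own choice. For this reason we record not only the digits of $r_\delta$ but the parities of all finite sums of its digits (the Hadamard code). Whichever sets $M$ uses, the real that it reads at $\delta$ turns out to be $g(r_\delta)$ for a single continuous surjection $g:2^\omega\to2^\omega$. Since $g$ is onto, the true blocks again use up all the reals, and $M$ has no others. Prescribing the first $\omega$ reals then makes $g$ the identity.

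Section 3 treats one cardinal $\delta$. Section 4 defines the extension and constructs the measure, and Section 5 defines the well-ordering. The Corollary is derived in Section 6.

\section{The coding posets}

A function on an ordinal is {\em normal} if it is strictly increasing and continuous. Throughout this section $\delta$ is an uncountable cardinal of cofinality $\omega$.

Let $S\subseteq\omega_1$, let $h$ be a function on an ordinal, and let $\alpha\in\dom h$ have uncountable cofinality. We say that $h$ is {\em $S$-injective at $\alpha$} if one of the following holds.
\begin{itemize}
\item[(a)] $h$ is one-to-one on a club subset of $\alpha$.
\item[(b)] There are a normal cofinal $c:\omega_1\to\alpha$ and a club $C\subseteq\omega_1$ such that $h\circ c$ is one-to-one on $S\cap C$.
\end{itemize}
If $\cf\alpha=\omega_1$, then (a) implies (b). Also, if (b) holds for one normal cofinal $c$ then it holds for all, since any two of them agree on a club. We call $h$ {\em $S$-injective} if it is $S$-injective at every $\alpha\in\dom h$ of uncountable cofinality, and we put
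\[ \Theta(\delta,S)\iff\text{there is an $S$-injective } h:\delta^+\to\delta . \]

\begin{lemma}\label{upward}
Let $M\subseteq M'$ be transitive models with the same $\omega_1$ and the same $\delta^+$. If $h:\delta^+\to\delta$ is $S$-injective in $M$, then it is $S$-injective in $M'$.
\end{lemma}
\pf An ordinal of uncountable cofinality in $M'$ has uncountable cofinality in $M$, and a witness to (a) or (b) in $M$ is a witness in $M'$.\eop

The poset $P(\delta,S)$ consists of the empty function and all $S$-injective $p:\gamma+1\to\delta$ with $\gamma<\delta^+$, ordered by end-extension. We call $\gamma$ the {\em length} of $p$. Note that the last value $p(\gamma)$ is unconstrained. The cardinality of the poset is at most $2^\delta$.

For an infinite cardinal $\mu$, consider the game in which two players build a sequence of stronger and stronger conditions, indexed by the ordinals $\xi\le\mu$. The player Even moves at the even stages, including the limits. A poset is {\em $\mu$-strategically closed} if Even has a strategy that always leaves her a legal move. Such a poset adds no $\mu$-sequences of ordinals.

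\begin{lemma}\label{closure}
\begin{enumerate}
\item $P(\delta,S)$ is $\sigma$-closed. If the lengths of an increasing sequence $\langle p_n\mid n<\omega\rangle$ of conditions converge to a limit ordinal $\gamma$ from below, then $\bigcup_np_n\cup\{(\gamma,i)\}$ is a condition for every $i<\delta$.
\item $P(\delta,S)$ is $\mu$-strategically closed for every $\mu<\delta$.
\item Every condition has extensions of all greater lengths below $\delta^+$.
\end{enumerate}
\end{lemma}
\pf Item 1 holds because nothing is required at ordinals of cofinality $\omega$.

For item 2, Even plays the empty condition as long as she can. After that, at stage $\xi$ she takes the union of the earlier moves and appends the single value $\xi$. At a limit stage, the lengths of her earlier moves form a club in the new length, and the union is one-to-one on this club. So her move is a condition.

Item 3 is proved by induction on the desired length $\gamma$. The successor case is trivial. If $\gamma$ is a limit, then $\cf\gamma<\delta$. Take a normal sequence $\langle\gamma_\xi\mid\xi\le\cf\gamma\rangle$ that runs from the length of the given condition to $\gamma$. Choose successive extensions $p_\xi$ of length $\gamma_\xi$, with $p_\xi(\gamma_\xi)=\xi$ for $\xi>0$. This is possible at successor steps by the induction hypothesis, and at limit steps as in item 2.\eop

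So $P(\delta,S)$ forces $\Theta(\delta,S)$. The next lemma will be used to show that it does not force the principle for sets disjoint from $S$.

\begin{lemma}\label{reflection}
Assume MM. Let $\langle S_s\mid s\in I\rangle$ be a partition of $\omega_1$ into countably many stationary sets, let $t\in I$, and let $Q$ be the full-support product of the posets $P(\delta,S_s)$ for $s\ne t$. Then $Q$ forces the following.
\begin{quote}
For every stationary $E\subseteq\delta^+$ consisting of ordinals of cofinality $\omega$, there are a normal $c:\omega_1\to\delta^+$ and a club $C\subseteq\omega_1$ such that $c(\xi)\in E$ for all $\xi\in C\cap S_t$.
\end{quote}
\end{lemma}
\pf Put $\lambda=\delta^+$. By Lemma \ref{closure}, $Q$ is $\sigma$-closed and adds no sequences of ordinals of length $<\delta$. Since $\delta$ is singular, $\lambda$ remains regular. Let $\dot h_s$ name the generic function at coordinate $s$. Suppose that $q^*$ forces $\dot E$ to be a stationary set as above. We work below $q^*$.

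Let $\Coll$ be the poset of normal functions from countable successor ordinals into $\lambda$, ordered by end-extension. It is $\sigma$-closed and adds a normal cofinal $\dot c:\omega_1\to\lambda$. Let $\dot Z$ be the $Q\times\Coll$-name for the set of $\xi<\omega_1$ such that
\[ \xi\in S_t\text{ and }\dot c(\xi)\in\dot E,\qquad\text{or}\qquad
\xi\in S_s\text{ and }\dot h_s(\dot c(\xi))=\xi\text{ for some }s\ne t. \]

\noindent{\bf Claim}. If $U\in V$ is a stationary subset of $\omega_1$, then $U\cap\dot Z$ is forced to be stationary.

\medskip
We may assume that $U\subseteq S_s$ for a single $s$. Fix a condition $(q,d)$, a name $\dot C'$ for a club in $\omega_1$, and a large regular $\theta$.

Suppose first that $s\ne t$. Take a countable $N\prec H(\theta)$ that contains all these objects and has $\xi=N\cap\omega_1\in U$. Put $\beta=\sup(N\cap\lambda)$. Starting from $(q,d)$, choose an increasing $\omega$-sequence of conditions in $N$ that meets every dense set in $N$. In each coordinate of $Q$ its union has domain $\beta$, and we append the value $\xi$ at $\beta$. In $\Coll$ its union maps $\xi$ cofinally into $\beta$, and we append the value $\beta$ at $\xi$. The resulting condition forces $\xi\in U\cap\dot Z\cap\dot C'$.

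Suppose now that $s=t$, and work in an extension by a $Q$-generic filter containing $q$. There $U$ and $E$ are stationary, and $\dot C'$ is a $\Coll$-name. Form Skolem hulls in $H(\theta)$, with $d$, $\dot C'$ and $\lambda$ as constants. Choose $\beta\in E$ above $\omega_1$ such that the hull of $\beta$ meets $\lambda$ in $\beta$, and let $y$ be a countable cofinal subset of $\beta$. For club many $\xi<\omega_1$, the hull $N$ of $\xi\cup y$ has $N\cap\omega_1=\xi$. Take such a $\xi$ in $U$. Then $\sup(N\cap\lambda)=\beta$. As before, we form the union of an $N$-generic sequence in $\Coll$ starting from $d$, and append the value $\beta$ at $\xi$. This condition forces $\xi\in U\cap\dot Z\cap\dot C'$. The Claim is proved.

\medskip
Let $R$ be $Q\times\Coll$ followed by the poset that shoots a club $\dot C$ through $\dot Z$ with countable closed conditions. The last step preserves $\omega_1$ and all stationary subsets of $\dot Z$ \cite{BHK}. By the Claim, $R$ preserves stationary subsets of $\omega_1$.

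For $\xi<\omega_1$ let ${\cal D}_\xi$ be the set of $(q,d,e)\in R$ such that
\begin{itemize}
\item $\xi\in\dom d$, and $q$ decides whether $d(\xi)\in\dot E$,
\item $(q,d,e)$ decides $\min(\dot C\setminus\xi)$ and $\sup(\dot C\cap\xi)$, and
\item every $q(s)$ has length $\max\ran d$.
\end{itemize}
This set is dense. Indeed, after meeting the first two requirements, we append to $d$ a value above the lengths of all the $q(s)$ and apply Lemma \ref{closure}(3). By MM some filter meets every ${\cal D}_\xi$. Choose $r_\xi=(q_\xi,d_\xi,e_\xi)\in{\cal D}_\xi$ in this filter, and put
\[ c=\bigcup_\xi d_\xi,\qquad h_s=\bigcup_\xi q_\xi(s),\qquad
C=\{\xi\mid r_\xi\Vdash\xi\in\dot C\}. \]
Then $c:\omega_1\to\lambda$ is normal, and every $h_s$ has domain $\alpha=\sup\ran c<\lambda$. The $r_\xi$ are pairwise compatible. So the values they give to $\min(\dot C\setminus\xi)$ show that $C$ is unbounded, and the values they give to $\sup(\dot C\cap\xi)$ show that $C$ is closed.

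For $\xi\in C$ we have $r_\xi\Vdash\xi\in\dot Z$. If $\xi\in C\cap S_s$ with $s\ne t$, it follows that $h_s(c(\xi))=\xi$. Hence $h_s\cup\{(\alpha,0)\}$ satisfies (b) at $\alpha$, and it is a condition in $P(\delta,S_s)$. These conditions together form a $q\in Q$ that extends every $q_\xi$. If $\xi\in C\cap S_t$, then $q_\xi\Vdash c(\xi)\in\dot E$. So $q$ extends $q^*$ and forces that $c$ and $C$ are as required.\eop

\section{Definition of the forcing extension}

From now on $V$ and $\kappa$ satisfy the hypotheses of the Theorem. Reals are members of $2^\omega$. Let $I$ be the set of pairs $(a,\varepsilon)$, where $a$ is a nonempty finite subset of $\omega$ and $\varepsilon\in\{0,1\}$. For $t=(a,\varepsilon)\in I$ put
\[ Y_t=\Bigl\{r\in2^\omega\Bigm|\sum_{n\in a}r(n)\equiv\varepsilon\pmod 2\Bigr\}. \]
Fix a partition $\langle S_t\mid t\in I\rangle$ of $\omega_1$ into stationary sets, and put $S_*=\omega_1$. Fix also a recursive one-to-one list $\langle z_k\mid k<\omega\rangle$ of the reals that are eventually zero.

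Let $\Delta$ be the set of uncountable cardinals below $\kappa$ of cofinality $\omega$, and let
\[ D=\{\aleph_{\alpha+\omega}\mid\alpha<\kappa\},\qquad
J=(D\times I)\cup\bigl((\Delta\setminus D)\times\{*\}\bigr). \]
Reals will be recorded at the members of $D$. At the other members of $\Delta$ we force $\Theta(\delta,\omega_1)$, to mark them as unused.

The closed component $P$ is the Easton product of the posets $P(\delta,S_t)$ for $(\delta,t)\in J$. Thus a condition is a function $p$ on $J$ with $p(\delta,t)\in P(\delta,S_t)$, such that the set of $\delta$ with some $p(\delta,t)\ne\emptyset$ is bounded below every inaccessible cardinal $\le\kappa$. We write $P_{<\mu}$, $P_{\le\mu}$ and $P_{>\mu}$ for the parts of $P$ with $\delta<\mu$, $\delta\le\mu$ and $\delta>\mu$, and similarly for generic filters. The c.c.c.\ component $B$ is the measure algebra of $2^\kappa$, with measure $m$. Let $K\times G$ be generic for $P\times B$.

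In $V[G]$ we have $2^{\aleph_0}=\kappa=|D|$. Using a name fixed in advance, choose in $V[G]$ a one-to-one enumeration $\langle r_\delta\mid\delta\in D\rangle$ of the reals in which the $k$th member of $D$ receives $z_k$, for $k<\omega$. Put
\[ X=\{(\delta,t)\in D\times I\mid r_\delta\in Y_t\}\cup\bigl((\Delta\setminus D)\times\{*\}\bigr), \]
and let $K_X=\{p\rest X\mid p\in K\}$. Our model is
\[ W=V[G][K_X]. \]

To see that $W$ is a generic extension of $V$, let $P_X=\{p\rest X\mid p\in P\}\in V[G]$, ordered coordinatewise. Suppose that $p'\rest X$ extends $p\rest X$. Define $p''(i)=p'(i)$ if $p'(i)$ extends $p(i)$, and $p''(i)=p(i)$ otherwise. Then $p''\in P$ extends $p$, and $p''\rest X=p'\rest X$. Thus restriction to $X$ is a projection of $P$ onto $P_X$, and $K_X$ is $P_X$-generic over $V[G]$. So $W$ is an extension by $B*\dot P_X$, which has a dense subset of cardinality $\kappa$.

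\begin{lemma}\label{preserve}
\begin{enumerate}
\item $V[K][G]$ and $V$ have the same cofinalities.
\item Every $\omega$-sequence of ordinals in $V[K][G]$ belongs to $V[G]$, and its range is covered by a countable set in $V$.
\item Every club subset of $\omega_1$ in $V[K][G]$ contains a club from $V$.
\end{enumerate}
\end{lemma}
\pf Let $\mu\le\kappa$ be regular. Even can follow the strategy of Lemma \ref{closure} in each coordinate, and a union of $\mu$ Easton supports above $\mu$ is again one. So $P_{>\mu}$ is $\mu$-strategically closed. In particular $P$ adds no $\omega_1$-sequences of ordinals, and $B$ is still the measure algebra in $V[K]$. Items 2 and 3 follow by the c.c.c.\ of $B$.

The poset $P_{<\mu}$ is trivial if $\mu\le\aleph_1$. Otherwise its factors have size at most $\mu$ and its supports have size $<\mu$, so $|P_{<\mu}|\le\mu^{<\mu}=\mu$. Hence $P_{<\mu}\times B$ has the $\mu^+$-c.c.\ in $V[K_{>\mu}]$. The range of any function from $\mu$ to the ordinals in $V[K][G]$ is therefore covered by the range of such a function in $V[K_{>\mu}]$, and the latter function is in $V$. This holds for all regular $\mu\le\kappa$, and $|P\times B|=\kappa$, so item 1 follows.\eop

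Thus $W$ has the cofinalities of $V$ and the reals of $V[G]$, and $2^{\aleph_0}=\kappa$ in $W$. For $(\delta,t)\in X$, the generic function at this coordinate belongs to $W$ and witnesses $\Theta(\delta,S_t)$. We now show that nothing more is recorded at the members of $D$.

\begin{lemma}\label{off}
The following holds in $W$. If $\delta\in D$, $A\subseteq\omega_1$, $\Theta(\delta,A)$ holds, and $A\cap S_t$ is stationary for some given $t\in I$, then $r_\delta\in Y_t$.
\end{lemma}
\pf Suppose that $r_\delta\notin Y_t$, and let $h\in W$ witness $\Theta(\delta,A)$. Let $V_1$ be the extension of $V$ by all coordinates of $K$ except $(\delta,t)$. Since $(\delta,t)\notin X$, we have $W\subseteq V_1[G]$. Put $\lambda=\delta^+$.

We first check that the conclusion of Lemma \ref{reflection} holds in $V_1$. Write $V_1=V[K_Q][K_{<\delta}][K_{>\delta}]$, where $Q$ is the product of the $P(\delta,S_s)$ with $s\ne t$. Let $E\in V_1$ be a stationary subset of $\lambda$ consisting of ordinals of cofinality $\omega$. The poset $Q\times P_{<\delta}$ has size $\lambda$, and $P_{>\delta}$ adds no $\lambda$-sequences of ordinals to $V$. So $E$ has a $Q\times P_{<\delta}$-name in $V$, and $E\in V[K_Q][K_{<\delta}]$. As $\delta\in D$, the set $\Delta\cap\delta$ is bounded in $\delta$, and hence $|P_{<\delta}|<\delta$. Therefore a single condition in $K_{<\delta}$ forces stationarily many ordinals into $E$. So $E$ has a subset that belongs to $V[K_Q]$ and is stationary there. Lemma \ref{reflection} applied to this subset gives $c$ and $C$ for $E$.

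By Lemmas \ref{upward} and \ref{preserve}, in $V_1[G]$ the function $h$ is $A$-injective and $A\cap S_t$ is stationary. Work in $V_1$, and let $b\in G$ force these two facts about names $\dot h$ and $\dot A$. The sets
\[ T_n=\{\xi\in S_t\mid m(b\wedge\|\xi\in\dot A\|)>1/n\}\qquad(0<n<\omega) \]
are forced by $b$ to cover $\dot A\cap S_t$. So we can fix $n$ such that $T_n$ is stationary. For each $\beta<\lambda$ choose a finite $F_\beta\subseteq\delta$ with
\[ m(b\wedge\|\dot h(\beta)\notin F_\beta\|)<1/n. \]
There are only $\delta$ finite subsets of $\delta$. So $F_\beta$ has a constant value $F$ on a stationary set $E$ of ordinals of cofinality $\omega$. Take a normal $c:\omega_1\to\lambda$ and a club $C$ such that $c(\xi)\in E$ for all $\xi\in C\cap S_t$.

Now $b$ forces that $\dot h$ is $\dot A$-injective at $\sup\ran c$, and hence that the set $\{\xi\in\dot A\mid\dot h(c(\xi))\in F\}$ is nonstationary. By the c.c.c., some club $C'\in V_1$ is forced by $b$ to miss this set. But for $\xi\in T_n\cap C\cap C'$ the two displayed inequalities show that
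\[ b\wedge\|\xi\in\dot A\|\wedge\|\dot h(c(\xi))\in F\| \]
has positive measure. This is a contradiction.\eop

\begin{lemma}\label{rvm}
In $W$, $\kappa$ is real-valued measurable.
\end{lemma}
\pf In $V$, let $j:V\to N$ be the ultrapower by a normal measure on $\kappa$. Then $j(P)=P\times P^+$, where $P^+$ is the part of $j(P)$ with $\delta>\kappa$. In $N$ the poset $P^+$ is $\kappa^+$-strategically closed, and it has at most $j(\kappa^+)$ dense subsets. In $V$ we have $|j(\kappa^+)|=\kappa^+$, because $2^\kappa=\kappa^+$. Since $N$ is closed under $\kappa$-sequences, we can meet these dense sets one at a time in a play of length $\kappa^+$, in which Even follows her strategy from $N$. This gives a filter $K^+\in V$ that is $P^+$-generic over $N$. As $N[K^+]\subseteq V$, the filter $K^*=K\times K^+$ is $j(P)$-generic over $N$. Supports in $P$ are bounded in $\kappa$, so $j[K]\subseteq K^*$.

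Let $B'$ be the measure algebra of $2^{j(\kappa)\setminus\kappa}$, with measure $m'$. By Lemma \ref{preserve}(2) it is the same in $W$ and in $V[K][G]$. Let $G'$ be $B'$-generic over $V[K][G]$, and hence over $W$. Then $G$ and $G'$ combine to a filter $G^*$ that is generic over $V[K]$ for the measure algebra of $2^{j(\kappa)}$. This algebra is $j(B)$, and $j[G]\subseteq G^*$. So $j$ extends to
\[ j^*:V[K][G]\to N[K^*][G^*]. \]

The point is that $j^*\rest W$ can be computed without the unused coordinates of $K$. The set $X^*=j^*(X)$ is the value of $j(\dot X)$ under $G^*$, and $X^*\cap J=X$. Hence
\[ j^*(K_X)=\{p\rest X^*\mid p\in K^*\}
=\{u\cup(p'\rest X^*)\mid u\in K_X,\ p'\in K^+\}. \]
So $G^*$ and $j^*(K_X)$ are defined in $W[G']$ from $G'$ and fixed parameters in $W$. Choose in $W$, for each $A\subseteq\kappa$, a $B*\dot P_X$-name $\tau_A\in V$ for $A$. Then $j^*(A)$ is the value of $j(\tau_A)$ under $G^*$ and $j^*(K_X)$. Let $\pi(A)\in B'$ be the Boolean value, computed in $W$, of the statement that $\kappa$ belongs to this value of $j(\tau_A)$. The function $\pi$ belongs to $W$, and for every $G'$ as above,
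\[ \pi(A)\in G'\iff\kappa\in j^*(A). \]
Since $j^*$ has critical point $\kappa$, it follows that $\pi$ preserves complements and unions of fewer than $\kappa$ sets, and that it sends singletons to $0$. So $m'\circ\pi$ is the required measure.\eop

\section{The proof of the theorem}

It remains to define the enumeration $\langle r_\delta\mid\delta\in D\rangle$ in $W$. We begin with the property of the sets $Y_t$ for which they were chosen.

\begin{lemma}\label{parity}
Let $g:2^\omega\to2^\omega$ and $\sigma:I\to I$ be any functions such that, for all $r$ and $t$,
\[ g(r)\in Y_t\ \Longrightarrow\ r\in Y_{\sigma(t)}. \]
Then $g$ is continuous and onto.
\end{lemma}
\pf Fix a nonempty finite $a\subseteq\omega$. The sets $Y_{\sigma(a,0)}$ and $Y_{\sigma(a,1)}$ cover $2^\omega$. Both are clopen of measure $1/2$, so they are complementary, and the implication in the hypothesis is an equivalence. Consequently, over the two-element field, $r\mapsto\sum_{n\in a}g(r)(n)$ is a nonconstant affine function of finitely many digits of $r$.

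Taking $a=\{n\}$, we see that $g$ is continuous and that $g(r)(n)=\ell_n(r)+\varepsilon_n$ for a linear form $\ell_n$ and a constant $\varepsilon_n$. Taking arbitrary $a$, we see that the forms $\ell_n$ are linearly independent. So any finitely many digits of $g(r)$ can be prescribed. The range of $g$ is thus dense, and it is compact.\eop

We also need the following theorem of Woodin \cite[Section 3.1]{Wo}: {\em if the nonstationary ideal on $\omega_1$ is $\aleph_2$-saturated and there is a measurable cardinal, then every club subset of $\omega_1$ contains a club that belongs to $L[x]$ for some real $x$.} MM implies the saturation \cite{FMS}, so the conclusion holds in $V$. By Lemma \ref{preserve}(3) it holds in $W$.

Work in $W$. A {\em witness} is a pair $(M,f)$ of the following kind. $M$ is a transitive model of ZFC without the power set axiom, it has cardinality $2^{\aleph_0}$, and it is closed under $\omega$-sequences. Moreover $f\in M$, and for some ordinal $\nu$ and some sequence $\langle A_t\mid t\in I\rangle$, both in $M$, the following statements hold in $M$.
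\begin{enumerate}
\item[(W1)] $f$ is a bijection from a subset of $\nu$ onto $2^\omega$, and for $k<\omega$ it sends the $k$th member of its domain to $z_k$.
\item[(W2)] Every $A_t$ is a stationary subset of $\omega_1$.
\item[(W3)] For every uncountable cardinal $\delta<\nu$ of cofinality $\omega$, the cardinal $\delta^+$ exists, and some family of $\delta^+$ countable subsets of $\delta$ is cofinal under inclusion among all countable subsets of $\delta$.
\item[(W4)] For every such $\delta$, either $\Theta(\delta,\omega_1)$ holds, or else $\delta\in\dom f$ and $\Theta(\delta,A_t)$ holds for all $t$ with $f(\delta)\in Y_t$.
\end{enumerate}

\begin{lemma}\label{unique}
There is a witness, and every witness $(M,f)$ has $f=\langle r_\delta\mid\delta\in D\rangle$.
\end{lemma}
\pf The four statements hold in $H(\kappa^+)$ with $\nu=\kappa$, $A_t=S_t$ and $f=\langle r_\delta\mid\delta\in D\rangle$. For (W3), use the countable subsets of $\delta$ that lie in $V$, and Lemma \ref{preserve}(2). Since $\kappa^{\aleph_0}=\kappa$, there is an elementary submodel of $H(\kappa^+)$ of size $\kappa$ that includes $\kappa+1$, contains these objects, and is closed under $\omega$-sequences. It is transitive, and so it gives a witness.

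Now let $(M,f)$ be any witness, with $\nu$ and $\langle A_t\mid t\in I\rangle$ as in the definition. By its closure, $M$ contains all reals and computes $\omega_1$ correctly. By (W1), $\nu\ge\kappa$.

{\em Each $A_t$ is stationary in $W$.} Any club in $\omega_1$ contains a club $C\in L[x]$, for some real $x$. By condensation, $C\in L_\gamma[x]$ for some $\gamma<\omega_2$. So $C\in M$, and $C$ meets $A_t$ by (W2). Since the $S_s$ form a countable partition of $\omega_1$, we can choose $\sigma:I\to I$ such that $A_t\cap S_{\sigma(t)}$ is stationary for every $t$.

{\em $M$ computes $\delta^+$ correctly for $\delta\in D$.} Certainly $\delta$ is a cardinal in $M$, and by closure it has cofinality $\omega$ there. Also by closure, the family given by (W3) is cofinal among the countable subsets of $\delta$ in $W$. No family of size at most $\delta$ has this property. For write such a family as $\bigcup_n{\cal A}_n$ with $|{\cal A}_n|<\delta$, and pick $\beta_n\in\delta\setminus\bigcup{\cal A}_n$. Then no member of the family includes $\{\beta_n\mid n<\omega\}$. Hence $(\delta^+)^M=\delta^+$.

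{\em $D\subseteq\dom f$.} Let $\delta\in D$, and take $t$ with $r_\delta\notin Y_t$. Lemma \ref{off} with $A=\omega_1$ shows that $\Theta(\delta,\omega_1)$ fails in $W$. By Lemma \ref{upward} it fails in $M$. So the second alternative of (W4) holds at $\delta$.

We may therefore define $g:2^\omega\to2^\omega$ by
\[ g(r_\delta)=f(\delta)\qquad(\delta\in D). \]
Suppose that $g(r_\delta)\in Y_t$. Then $\Theta(\delta,A_t)$ holds in $M$, and hence in $W$. As $A_t\cap S_{\sigma(t)}$ is stationary, Lemma \ref{off} gives $r_\delta\in Y_{\sigma(t)}$. By Lemma \ref{parity}, $g$ is continuous and onto.

Thus $f$ already maps $D$ onto $2^\omega$. Since $f$ is one-to-one, $\dom f=D$. In particular, the $k$th member of $\dom f$ is the $k$th member of $D$, and (W1) gives $g(z_k)=z_k$ for all $k$. The $z_k$ are dense, so $g$ is the identity.\eop

Well-order the reals by putting $r_\delta\prec r_{\delta'}$ when $\delta<\delta'$. By Lemma \ref{unique},
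\[ x\prec y\iff\text{there is a witness $(M,f)$ with }f^{-1}(x)<f^{-1}(y). \]
We check that the right-hand side is $\Sigma^2_1$. Since $|H(\aleph_1)|=2^{\aleph_0}$, the model $M$ can be presented as $\langle H(\aleph_1),e\rangle$ for a binary relation $e$. A single second-order existential quantifier provides $e$ and the satisfaction relation of this structure. Every countable subset of $H(\aleph_1)$ is a member of $H(\aleph_1)$. So the remaining requirements are all first-order:
\begin{itemize}
\item $e$ is extensional and has no infinite descending sequence;
\item every countable subset of $H(\aleph_1)$ is the set of $e$-predecessors of some point;
\item the satisfaction relation obeys Tarski's clauses and contains the axioms, as well as (W1)--(W4) for suitable points $f$, $\nu$ and $\langle A_t\mid t\in I\rangle$;
\item there are points that represent $x$ and $y$ and satisfy $f^{-1}(x)<f^{-1}(y)$.
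\end{itemize}
No parameter occurs, as $I$, the $Y_t$ and the $z_k$ are given recursively. Hence $\prec$ is $\Sigma^2_1$. Its complement is defined by ``$x=y$ or $y\prec x$'', so $\prec$ is $\Delta^2_1$. With Lemmas \ref{preserve} and \ref{rvm}, this proves the Theorem.\eop

\section{Removing the assumptions of MM and GCH}

We derive the Corollary by forcing the hypotheses of the Theorem. Let $\rho$ be supercompact and let $\kappa>\rho$ be measurable. By \cite{FMS}, a poset of cardinality $\rho$ forces MM. By the L\'evy--Solovay theorem \cite{LS}, $\kappa$ remains measurable.

Next use the standard Easton-support iteration for the GCH, which adds a Cohen subset of $\mu^+$ at each cardinal stage $\mu$ with $\aleph_1\le\mu\le\kappa$. It forces $2^\mu=\mu^+$ throughout this interval and preserves the measurability of $\kappa$ (the preservation of measurability in forcing the GCH goes back to Jensen \cite{Je}). This iteration is ${<}\aleph_2$-directed closed, and every such poset preserves MM by a theorem of Larson \cite{La}. The Theorem now applies, and the Corollary follows.

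The three steps together form a set forcing, so sufficiently large cardinals above $\kappa$ keep their properties. In particular, if there is a proper class of supercompact cardinals, then $(*)$ can be forced over every set-generic extension of $V$, and those cardinals remain supercompact from some point on.

The strength of the hypothesis is needed in Lemma \ref{reflection}. The principle $\Box_\delta$ implies $\Theta(\delta,\omega_1)$, so in our model $\Box_\delta$ fails at every $\delta\in D$. A proof of $(*)$ from one measurable cardinal over an arbitrary ground model would therefore need a different coding.

\end{document}
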